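\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\pn}[1]{\|#1\|_{*}}

\begin{document}

\title{A Certified Counterpropagating Wave Algorithm for\\
Multichannel Quantum Scattering at Polylogarithmic Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poirier [arXiv:0803.0309] used the decomposition $\Psi=\Psi_++\Psi_-$ to
build a ``black-box'' algorithm for one-dimensional quantum scattering,
supported by numerical tests. Here a counterpropagating wave algorithm is
constructed for $n$ coupled channels, and its accuracy and cost are proved.
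It applies to every analytic Hermitian potential on a finite interaction
region, with no restriction on turning points, level crossings or closed
channels. It returns the $S$ matrix to accuracy $\epsilon$ in a number of
operations polynomial in $n$ and $\log(\Lambda\Gamma/\epsilon)$, where
$\Lambda$ is the action in units of $\hbar$ and $\Gamma$ is the condition
number. The latter grows at most polynomially with $\Lambda$ outside a small
set of energies, and no such set is needed for single barriers. For one
channel, the transmission amplitude is obtained to \emph{relative} accuracy
$\epsilon$ however deep the tunneling, and the number of potential
evaluations is optimal in $\Lambda$ and $\epsilon$ up to a constant factor.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The counterpropagating wave methods of Poirier and Trahan \cite{series}
represent a stationary state as
\begin{equation}
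\Psi=\Psi_++\Psi_-,
\end{equation}
where each component has a slowly varying amplitude and local momentum, even
when $\Psi$ oscillates rapidly. Poirier \cite{source} developed this idea into
a relaxation algorithm intended for arbitrary one-dimensional scattering
problems, and tested it on barriers, ramps and deep tunneling. Poirier and
Parlant \cite{multi} treated several coupled surfaces.

Three limitations remain in Ref.~\onlinecite{source}. Convergence of the
relaxation is assumed. Accuracy is assessed by varying four numerical
parameters for each new problem. Finally, the cost grows at least as a power
of the action $\Lambda$ and of the inverse error $1/\epsilon$, because the
grid must resolve the phase and the time integration has fixed order.

Other methods have reduced the dependence on $\Lambda$. Adiabatic integrators
for systems have proved second-order error bounds with long
steps \cite{LJL}. For the scalar equation, there are error analyses of WKB
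marching with one first-order turning point \cite{AD}, and of optimally
truncated WKB series in the oscillatory regime \cite{AKKM}. The best scaling
is that of Riccati and phase function solvers \cite{AB,SB}, whose running
times are essentially independent of frequency. The convergence proof of
Stojimirovic and Bremer \cite{SB} assumes a scalar coefficient bounded away
from zero and a sufficiently high frequency. Bremer \cite{Bremer} handles
scalar turning points whose locations are supplied. Hu and Bremer \cite{HB}
handle systems on intervals where the eigenvalues are distinct, and report a
loss of accuracy as the dimension grows. These last two papers are the
closest in scope to the present one, and both demonstrate their performance
by experiment. Recent coupled-channel work \cite{JRT} addresses a different
question, the scaling with the number of channels.

This paper gives an algorithm that certifies its own error, and whose cost
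is proved to be polynomial in the number of channels and in the
\emph{logarithms} of $\Lambda$, $1/\epsilon$ and the condition number. The
bound is uniform over analytic potentials. Turning points may coalesce, and
avoided crossings may be arbitrarily narrow and may fall on turning points.
The algorithm is told nothing about these features. We know of no earlier
bound of this kind, even for one channel.

Several ingredients are borrowed. Solving for a slowly varying amplitude
that multiplies a known exponential is Levin's idea \cite{Levin}, whose
adaptive form was analyzed by Chen, Serkh and Bremer \cite{CSB}. The
existence proof uses Kato's transport of eigenvectors \cite{Kato} and
Levinson's integral equation along progressive paths \cite{Levinson}. That
trapping is harmless at most energies was shown for Helmholtz problems by
Lafontaine, Spence and Wunsch \cite{LSW}. The new step is to show that
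polylogarithmically many intervals always suffice to carry slowly varying
counterpropagating waves. It rests on a bound for the adiabatic projectors at
complex positions that does not involve the energy gaps.

The results are analytical, and no numerical experiments are reported.

\section{BACKGROUND}

\subsection{The Scattering Problem}
\label{problem}

Choose units in which $\hbar^2/2m=1$ and the interaction region is $[-1,1]$.
The coupled-channel equation is
\begin{equation}
\Psi''+[E-V(x)]\Psi=0,\qquad \Psi(x)\in\mathbb C^n,
\end{equation}
with $V(x)$ Hermitian. As in the calculations of Ref.~\onlinecite{source},
$V$ takes constant values $V_L$ and $V_R$ on the two sides of the region.
These need not equal $V(\mp1)$.

Fix $\rho>1$, and let $\mathcal E_\rho$ be the interior of the ellipse with
foci $\pm1$ whose semiaxes sum to $\rho$. We assume that $V$ extends
holomorphically from $[-1,1]$ to $\mathcal E_\rho$. We are given a number
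$\Lambda\ge2$ such that
\begin{equation}
|E|+\|V\|\le\Lambda^2
\label{action}
\end{equation}
on $\mathcal E_\rho$ and for $V_{L/R}$. In physical units $\Lambda$ scales as
$1/\hbar$. Vector norms $|\cdot|$ are Euclidean and matrix norms are
spectral. Constants $C$, and those implied by $O(\cdot)$, depend only on
$\rho$.

Let $K_{L/R}=(E-V_{L/R})^{1/2}$, with eigenvalues on the nonnegative real or
imaginary axis, and let $K=K_L\oplus K_R$. Positive eigenvalues of $K$ are the
open channels. Put
\begin{equation}
y=\begin{pmatrix}\Psi\\ \Psi'\end{pmatrix},\qquad
A=\begin{pmatrix}0&I\\ V-E&0\end{pmatrix},\qquad
\cB y=\begin{pmatrix}\Psi'(-1)+iK_L\Psi(-1)\\
-\Psi'(1)+iK_R\Psi(1)\end{pmatrix}.
\end{equation}
Note that $|\cB y|\le2\Lambda\sup|y|$. Let $a$ be a unit vector of
flux-normalized incident amplitudes in the open channels. Matching to plane
waves shows that the scattering state and the $S$ matrix are given by
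\begin{equation}
y'=Ay,\qquad \cB y=2iK^{1/2}a,\qquad
Sa=\bigl(K^{1/2}\Psi_\partial\bigr)_{\rm open}-a,
\label{bvp}
\end{equation}
where $\Psi_\partial=(\Psi(-1),\Psi(1))$.

Cost is counted in exact arithmetic. An arithmetic operation, a comparison or
an elementary function costs one unit. Diagonalizing a Hermitian $n\times n$
matrix costs $O(n^3)$.

\subsection{The Condition Number}

Near a narrow resonance, $S$ is very sensitive to $V$, and any error bound
must reflect this. Define $\Gamma[A]$ as the least constant $\ge1$ such that
every piecewise $C^1$ function $y:[-1,1]\to\mathbb C^{2n}$ satisfies
\begin{equation}
\sup|y|\le\Gamma[A]\,\cN,\qquad
\cN=|\cB y|+\int_{-1}^1|y'-Ay|\,dx+\sum|\text{jumps of }y|.
\label{cond}
\end{equation}
We write $\Gamma=\Gamma[A]$ for the physical problem. When $\Gamma[A]$ is
finite, the boundary data, source and jumps can be prescribed freely and
determine $y$ uniquely. The definition gives at once
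\begin{equation}
\Gamma[A_2]\le2\Gamma[A_1]\quad\text{whenever}\quad
\Gamma[A_1]\int\|A_2-A_1\|\,dx\le\tfrac12 .
\label{pert}
\end{equation}

\subsection{Interpolation of the Potential}

If a function is holomorphic and bounded by $f_0$ in $\mathcal E_\varrho$,
its $k$th Chebyshev coefficient is at most $2f_0\varrho^{-k}$. Its
degree-$d$ Chebyshev interpolant has error at most
$4f_0\varrho^{-d}/(\varrho-1)$ on $[-1,1]$ \cite{Trefethen}. Both facts
extend to vectors and matrices by taking inner products.

Let $V_d$ be the interpolant of $V$, and set $Q=E-V_d$. This matrix
polynomial is Hermitian on the whole real axis. By Bernstein's inequality, a
polynomial of degree $k$ grows by at most $\rho^{k/2}$ from $[-1,1]$ to
$\mathcal E_{\sqrt\rho}$. Summing the differences $V_{k+1}-V_k$ therefore
gives $\|Q\|\le C\Lambda^2$ on $\mathcal E_{\sqrt\rho}$, for every $d$.
After enlarging $\Lambda$ by a constant factor, we may assume that
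\begin{equation}
\|Q(x)\|\le\Lambda^2\quad\text{for }\dist(x,[-1,1])\le r_0,
\qquad \Lambda\ge1/r_0,
\label{Qbound}
\end{equation}
where $r_0>0$ depends only on $\rho$.

The algorithm works with a tolerance $\eta$ and the parameters
\begin{equation}
g=\frac1{1000n},\qquad M=\frac{100}g,\qquad H=(M\Lambda)^{6n},\qquad
\eta\le\frac1H,\qquad d=\lceil C_1\log(1/\eta)\rceil .
\label{params}
\end{equation}
The constant $C_1=C_1(\rho)$ is taken large enough that $\|V-V_d\|\le\eta$ on
$[-1,1]$, and that Step 5 in the proof of Lemma~\ref{accept} holds.

\section{THEORY AND ALGORITHM DEVELOPMENT}

\subsection{Local Counterpropagating Waves}
\label{local}

A \emph{panel} is a subinterval $x=x_0+hs$, $-1\le s\le1$, of the interaction
region. Dots denote $d/ds$. With $q(s)=h^2Q(x_0+hs)$ and $z=(\Psi,\dot\Psi)$,
the interpolated equation reads
\begin{equation}
\dot z=A_hz,\qquad A_h=\begin{pmatrix}0&I\\-q&0\end{pmatrix}.
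\label{panel}
\end{equation}
We seek $2n$ approximate solutions of the form $p_j(s)\exp\int\lambda_j\,ds$,
with $p_j$ and $\lambda_j$ polynomials.

Let $q_1(s)\le\dots\le q_n(s)$ be the eigenvalues of $q(s)$, and let the
unitary matrix $U_0$ diagonalize $q(0)$ in this order. Call channel $j$
\emph{fast} if $|q_j(0)|>g^2$, and \emph{slow} otherwise. For a fast channel,
let $\sigma_j=1$ if $q_j(0)>0$ and $\sigma_j=i$ if $q_j(0)<0$. Let $w_j$ be
the degree-$d$ Chebyshev interpolant of $|q_j(s)|^{1/4}$. Define
\begin{equation}
\lambda_j=-\lambda_{n+j}=
\begin{cases}i\sigma_jw_j^2&\text{(fast)}\\0&\text{(slow)},\end{cases}
\qquad
\kappa_j(0)=
\begin{cases}\sigma_j|q_j(0)|^{1/2}&\text{(fast)}\\
g&\text{(slow)}.\end{cases}
\label{rates}
\end{equation}
Fast channels thus follow classical trajectories on the adiabatic curves,
with imaginary momenta in forbidden regions. Because $w_j$ is squared,
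$\re\lambda_j$ does not change sign on the panel.

The matrix that separates the two directions of motion at the center is
\begin{equation}
F=\begin{pmatrix}i\kappa(0)U_0^*&U_0^*\\-i\kappa(0)U_0^*&U_0^*\end{pmatrix},
\qquad \kappa=\diag(\kappa_j).
\end{equation}
For a vector polynomial $p$ with Chebyshev coefficients $\hat p_k$, put
$\pn{p}^2=2\sum_k(k+1)^2|\hat p_k|^2$. The Cauchy--Schwarz inequality and the
bound $|\hat p_k|\le2\sup|p|$ give
\begin{equation}
\sup_{[-1,1]}|p|\le\pn p\le3(1+\deg p)^{3/2}\sup_{[-1,1]}|p|.
\label{norms}
\end{equation}
For $j=1,\dots,2n$, the amplitude $p_j$ is the polynomial of degree at most
$d$ that minimizes
\begin{equation}
J_j(p)=\eta^{-2}\pn{\dot p+\lambda_jp-A_hp}^2+M^{-2}\pn p^2
+8n\,|Fp(0)-e_j|^2,
\label{ls}
\end{equation}
where $e_j$ is a coordinate vector. This is a linear least squares problem.
The panel is \emph{accepted} if all $2n$ minima are at most $1$. Otherwise it
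is bisected.

\subsection{Adiabatic Projectors at Complex Positions}

To count the rejected panels, we need to control how fast the adiabatic
states rotate. The usual estimate divides by an energy gap, which may be
arbitrarily small. The estimate derived here does not.

Let $\chi(x,v)$ be the product of the distinct irreducible factors of the
polynomial $v\det[v-Q(x)]$, taken monic in $v$. Its roots $v_i(x)$ consist of
zero and the eigenvalues of $Q(x)$, and there are at most $n+1$ of them. The
discriminant $\Delta(x)=\prod_{i\ne l}(v_i-v_l)$ is a nonzero polynomial.
Since $|v_i|\le\|Q\|$, its degree is at most
\begin{equation}
D=n(n+1)d .
\end{equation}
Let $Z$ be its set of zeros. This set contains the real and complex turning
points and level crossings. It is used only in the proofs.

For real $x$ we have $\chi(x,Q(x))=0$, because $Q(x)$ is diagonalizable. This
polynomial identity then holds for all $x$. Off $Z$, the matrix $Q(x)$ is
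therefore diagonalizable, with locally holomorphic spectral projectors
\begin{equation}
\Pi_i(x)=\prod_{l\ne i}\frac{Q(x)-v_l(x)}{v_i(x)-v_l(x)} .
\label{proj}
\end{equation}
At most $n$ of these are nonzero.

\begin{lemma}
\label{projector}
For every complex $x\notin Z$,
\begin{equation}
\max_i\|\Pi_i(x)\|\le\exp\frac{2D\,|\im x|}{\dist(x,Z)} .
\end{equation}
\end{lemma}

\begin{proof}
Take $\im x>0$; the lower half-plane is treated in the same way. Let
$\beta(x)=\prod(x-\zeta)/(x-\bar\zeta)$, the product running over the zeros of
$\Delta$ with $\im\zeta>0$, with multiplicity. The function
\[
u(x)=\log\bigl(|\beta(x)|\max_i\|\Pi_i(x)\|\bigr)
\]
does not depend on the labeling of the roots, and is subharmonic off $Z$.

By \eq{proj}, $\Delta\Pi_i$ is a polynomial in $Q$ and the roots. It is
therefore locally bounded and of polynomial growth. Hence $u$ is bounded above
near the nonreal points of $Z$, and extends subharmonically across them. At
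infinity and at real points of $Z$, it grows at most logarithmically. At all
other real points $u=0$, because there $|\beta|=1$ and the projectors are
orthogonal.

Subtract from $u$ a small multiple of the positive harmonic function
\[
\re\Bigl[(-ix)^{1/2}+\sum_{\zeta\in Z\cap\mathbb R}
\bigl(-i(x-\zeta)\bigr)^{-1/2}\Bigr],
\]
which dominates these logarithms. Apply the maximum principle and let the
multiple tend to zero. This gives $u\le0$. Finally, $1/|\beta|$ has at most
$D$ factors, and each satisfies
$|\bar x-\zeta|/|x-\zeta|\le1+2\im x/\dist(x,Z)$.
\end{proof}

\subsection{Existence of Slowly Varying Amplitudes}

Define
\begin{equation}
r=\frac{256\,nD}{g^2}+\frac{20}g\log\frac\Lambda g=O(n^5d).
\label{radius}
\end{equation}

\begin{lemma}
\label{accept}
A panel is accepted if either (i) $h\le g/\Lambda$, or
(ii) $rh\le\min\{r_0,\dist(x_0,Z)\}$.
\end{lemma}

\begin{proof}
We construct exact solutions whose amplitudes are bounded on a complex disc,
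and then truncate the amplitudes.

\emph{Step 1: zero-free functions.} Let $f$ be holomorphic and zero-free on
$|s|<r$, with $|f|\le\Lambda^2$. Then, for $|s|\le3$,
\begin{equation}
|\dot f/f|\le g\quad\text{if }|f(0)|>g^2,\qquad\qquad
|f|\le2g^2\quad\text{if }|f(0)|\le g^2 .
\label{dich}
\end{equation}
To see this, note that $\log(\Lambda^2/f)$ has nonnegative real part. Put
$\ell=2\log(\Lambda/g)$, so that $r\ge10\ell/g$. In the first case,
Carath\'eodory's derivative estimate gives
$|\dot f/f|\le2r\ell/(r-3)^2\le g$. In the second, Harnack's inequality gives
$\log(\Lambda^2/|f|)\ge\ell(r-3)/(r+3)$, so $|f|\le g^2e^{6\ell/r}\le2g^2$.

\emph{Step 2: the adiabatic frame.} Assume (ii). On $|s|<r$ the roots $v_i$
are holomorphic and distinct, and their order along the real diameter is
fixed. So each $q_j$ extends holomorphically, with $|q_j|\le\Lambda^2$ by
\eq{Qbound}. Each $q_j$, and each $q_j-q_l$, is either zero-free or
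identically zero.

For a fast channel, continue $\kappa_j=\sqrt{q_j}$ from its value at $s=0$,
and set $\lambda^\circ_j=-\lambda^\circ_{n+j}=i\kappa_j$. For a slow channel,
set $\kappa_j=g$ and $\lambda^\circ_j=\lambda^\circ_{n+j}=0$. By \eq{dich},
on $|s|\le3$ we have
\begin{equation}
|\dot\kappa_j/\kappa_j|\le g,\qquad|\kappa_j|\ge g/2,\qquad
|q_j|\le2g^2\ \text{ for slow }j .
\label{kap}
\end{equation}
For two fast channels,
$(\kappa_l-\kappa_j)(\kappa_l+\kappa_j)=q_l-q_j$, and $q_l\equiv q_j$ implies
$\kappa_l\equiv\kappa_j$. So every difference
$\lambda^\circ_l-\lambda^\circ_j$ is zero-free or identically zero on
$|s|<r$. It is bounded by $2\Lambda\le\Lambda^2$, and hence obeys \eq{dich}.

Lemma~\ref{projector} gives $\|\Pi_i\|\le e^{1/2}<2$ on $|s|\le r/(8D)$, a
disc of radius at least $32n/g^2$. Cauchy's estimates then give
$\|\dot\Pi_i\|\le g^2/(8n)$ and $\|\ddot\Pi_i\|\le g^4/(64n^2)$ on $|s|\le3$.
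Put $X=\sum_i\dot\Pi_i\Pi_i$, so that $\|X\|\le g^2/4$ and
$\|\dot X\|\le g^4/16$. Solve $\dot U=XU$ with $U(0)=U_0$. Since
$[X,\Pi_i]=\dot\Pi_i$ \cite{Kato}, the matrices $U^{-1}\Pi_iU$ are constant.
Thus $\hat q=U^{-1}qU$ equals $\diag(q_j)$. With $B=U^{-1}\dot U$ and
$B_2=U^{-1}\ddot U=U^{-1}(\dot X+X^2)U$, we have, on $|s|\le3$,
\begin{equation}
\|U^{\pm1}\|\le2,\qquad\|B\|,\|B_2\|\le g^2,\qquad
\|(\kappa^2-\hat q)\kappa^{-1}\|\le3g .
\label{frame}
\end{equation}

Under assumption (i), $\|q\|\le g^2$ on $|s|\le3$, so all channels are slow.
Take $U=U_0$, $\kappa=gI$ and $\lambda^\circ=0$. Then \eq{frame} and the
bounds on $\kappa$ in \eq{kap} again hold. The remaining steps do not require
$\hat q$ to be diagonal, so they cover both cases.

\emph{Step 3: bipolar equations.} Write $\Psi=U\phi$, so that
$\ddot\phi+2B\dot\phi+(B_2+\hat q)\phi=0$. Define
$\Phi_\pm=\dot\phi\pm i\kappa\phi$. Then
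\begin{equation}
\dot\Phi_\pm=\pm i\kappa\Phi_\pm
+(\kappa^2-\hat q\pm i\dot\kappa-B_2)\phi-2B\dot\phi .
\end{equation}
The use of $\dot\phi$ rather than $U^{-1}\dot\Psi$ keeps the possibly large
ratios $\kappa_l/\kappa_j$ out of the coupling. The vector
$\Phi=(\Phi_+,\Phi_-)$ satisfies $|\Phi|^2=2|\dot\phi|^2+2|\kappa\phi|^2$.
Moving the terms $\pm ig\Phi_\pm$ of the slow channels into the coupling gives
\begin{equation}
\dot\Phi=[\diag(\lambda^\circ)+W]\Phi,\qquad
\|W\|\le g+3g+g+2g+2g^2\le8g .
\label{bipolar}
\end{equation}

\emph{Step 4: exact amplitudes.} Fix $j$, and put
$\mu_l=\lambda^\circ_l-\lambda^\circ_j$. By \eq{dich}, on $|s|\le3$ each
$\mu_l$ is either \emph{small}, meaning $|\mu_l|\le2g^2$, or has its argument
within $3g<\pi/(8n)$ of $\arg\mu_l(0)$.

Choose an angle $\omega$ such that $\omega+\arg\mu_l(0)$ is at least
$\pi/(8n)$ away from every multiple of $\pi/2$, for every $\mu_l$ that is not
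small. This is possible because $\mu_j=0$, so the excluded angles modulo
$\pi/2$ have measure at most $(2n-1)\pi/(4n)<\pi/2$. Let $\Omega$ be the
closed square of side $4$, centered at $0$ and rotated by $\omega$. It
contains $|s|\le2$, lies in $|s|<3$, and has diameter less than $6$.

If $\mu_l$ is small, take $b_l=0$. Otherwise, two adjacent directions $e$
among the four edge directions satisfy $\re[\mu_l(\tau)e]\le0$ for all
$\tau\in\Omega$. Let $b_l$ be the vertex from which edges leave in these two
directions. For $s\in\Omega$, the vector $s-b_l$ is a nonnegative combination
of them. In both cases $|\exp\int_\tau^s\mu_l|\le2$ for $\tau$ on the segment
from $b_l$ to $s$. Consider the equations
\begin{equation}
u_l(s)=\delta_{lj}+\int_{b_l}^s\exp\Bigl(\int_\tau^s\mu_l\Bigr)
(Wu)_l(\tau)\,d\tau
\end{equation}
for functions continuous on $\Omega$ and holomorphic inside it, with the norm
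$(\sum_l\sup_\Omega|u_l|^2)^{1/2}$. The integral operator has norm at most
$\sqrt{2n}\cdot6\cdot2\cdot8g<0.14/\sqrt n$. So there is a solution with
$|u-e_j|<0.165/\sqrt n$ on $\Omega$. Differentiation shows that
$u\exp\int_0^s\lambda^\circ_j$ solves \eq{bipolar}.

The corresponding solution of \eq{panel} is
$p^\circ\exp\int_0^s\lambda^\circ_j$, where $u=(u_+,u_-)$ and
\[
p^\circ=\Bigl(U\varphi,\ U\bigl[\tfrac12(u_++u_-)+B\varphi\bigr]\Bigr),
\qquad\varphi=(2i\kappa)^{-1}(u_+-u_-).
\]
Here $|u|\le2$ and $|\varphi|\le3/g$. At the center,
$Fp^\circ=u+(B\varphi,B\varphi)$. Therefore
\begin{equation}
|p^\circ|\le7/g\ \text{ on }|s|\le2,\qquad
|Fp^\circ(0)-e_j|<\frac{0.165}{\sqrt n}+5g\le\frac{0.17}{\sqrt n}.
\label{exactamp}
\end{equation}

\emph{Step 5: truncation.} The disc $|s|<2$ contains $\mathcal E_3$, so the
Chebyshev coefficients of $p^\circ$ are at most $14g^{-1}3^{-k}$. Let $p$ be
the series truncated at degree $d$. Then $\pn p\le25/g=M/4$. On $[-1,1]$,
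$p-p^\circ$ and its derivative are $O(nd^23^{-d})$.

For a fast channel, $|q_l|^{1/4}$ extends holomorphically to $\mathcal E_3$
with bound $\Lambda^{1/2}$. Hence
$|\lambda_j-\lambda^\circ_j|=O(\Lambda3^{-d})$. The residual
$\dot p+\lambda_jp-A_hp$ has degree at most $3d$, so by \eq{norms} its
$\pn\cdot$ norm is $O(n\Lambda^2d^{7/2}3^{-d})$. Since
$n\Lambda^2\le1/\eta$, this is at most $\eta/2$ when $C_1$ is large enough.
For such $C_1$, \eq{exactamp} and $\|F\|\le2\Lambda$ also give
$8n|Fp(0)-e_j|^2\le1/4$. Thus $J_j(p)\le\frac14+\frac1{16}+\frac14<1$.
\end{proof}

\begin{lemma}
\label{count}
Bisection of $[-1,1]$ ends with $N=O\bigl(n^7d^2\log(n\Lambda)\bigr)$
accepted panels, each with $h>g/(2\Lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{accept}(i), only panels with $h>g/\Lambda$ are bisected. So
there are $O(\log(n\Lambda))$ levels. On one level, the centers are $2h$
apart. If $rh>r_0$, the level has fewer than $r/r_0$ panels. Otherwise each
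rejected center is within $rh$ of a point of $Z$, which allows at most
$D(r+1)$ of them. In both cases the level has $O(Dr)=O(n^7d^2)$ rejections.
\end{proof}

\subsection{Backward Error}

On an accepted panel, let $P$ be the matrix with columns $p_j$, and let
$\cP=\diag(I,h^{-1}I)P$. Let $s_j=1$ if $\re\lambda_j\ge0$ throughout the
panel, and $s_j=-1$ otherwise. Put
\begin{equation}
Y=\cP\,\diag\Bigl(\exp\int_{s_j}^s\lambda_j\Bigr).
\label{fund}
\end{equation}
Every exponential here has modulus at most $1$, including those of closed
channels.

\begin{lemma}
\label{backward}
On every accepted panel, $\|\cP^{\pm1}\|\le H$. Moreover $Y'=(A+R)Y$ exactly,
for a piecewise continuous matrix $R$ with $\int_{-1}^1\|R\|\,dx\le H\eta$.
\end{lemma}

\begin{proof}
Let $G=\dot P+P\diag(\lambda)-A_hP$. By acceptance, the columns of $P$ and of
$G$ have norms at most $M$ and $\eta$, and $\|FP(0)-I\|\le1/2$. Since
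$|\det F|\le(2\Lambda)^n$, it follows that $|\det P(0)|\ge(8\Lambda)^{-n}$.

Both $A_h$ and $\diag(\lambda)$ are traceless. Jacobi's formula and
Hadamard's inequality therefore give
\[
\Bigl|\frac d{ds}\det P\Bigr|
=|\operatorname{tr}(G\operatorname{adj}P)|\le2nM^{2n-1}\eta
\le\tfrac12(8\Lambda)^{-n}.
\]
So $|\det P|\ge\frac12(8\Lambda)^{-n}$ on the whole panel, and Cramer's rule
gives $\|P^{-1}\|\le(M\Lambda)^{3n}$. By Lemma~\ref{count},
$1\le h^{-1}\le M\Lambda/50$. This proves $\|\cP^{\pm1}\|\le H$.

Differentiating \eq{fund} shows that $R$ is the sum of
$h^{-1}\diag(I,h^{-1}I)\,G\cP^{-1}$ and a block $V_d-V$. Hence
$\|R\|\le h^{-2}\sqrt{2n}\,(M\Lambda)^{3n}\eta+\eta\le H\eta/2$.
\end{proof}

\subsection{Matching and the Error Certificate}

Assign a coefficient vector in $\mathbb C^{2n}$ to each panel, and collect
these in a vector $c$. Let $y_c$ equal, on each panel, $Y$ times that panel's
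coefficients. The \emph{matching matrix} $T$ maps $c$ to $\cB y_c$ and the
$N-1$ jumps of $y_c$. Its order is $2nN\le H$. With the conditions listed
from left to right, its bandwidth is $O(n)$.

Write $\tilde\Gamma=\Gamma[A+R]$. Define the computable number
\begin{equation}
\Gamma^\sharp=H^4\bigl(1+\|T^{-1}\|_{\rm F}\bigr),
\label{cert}
\end{equation}
where the norm is the Frobenius norm, and $\Gamma^\sharp=\infty$ if $T$ is
singular.

\begin{lemma}
\label{match}
$\tilde\Gamma\le\Gamma^\sharp\le2H^7\tilde\Gamma$.
\end{lemma}

\begin{proof}
For the first inequality, take any $y$, with $f=y'-(A+R)y$ and $\cN$ as in
\eq{cond}. On each panel, the components of $\cP^{-1}y$ satisfy uncoupled
scalar equations with rates $\lambda_j/h$ and source $\cP^{-1}f$. Integrate
component $j$ from $s_j$, so that its kernel has modulus at most $1$. This
gives $y=y_c+y_f$, with $|y_f|\le H^2\int_{\rm panel}|f|\,dx$ on each panel.
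Consequently
\[
|Tc|\le\cN+(2\Lambda+2)H^2\cN\le H^3\cN,\qquad
\sup|y|\le H|c|+H^2\cN\le\Gamma^\sharp\cN .
\]

For the second inequality, \eq{cond} gives
$\sup|y_c|\le\tilde\Gamma\sqrt N\,|Tc|$. Each entry of $c$ is a component of
$\cP^{-1}y_c$ at an endpoint $s_j$, so it is at most $H\sup|y_c|$. Thus
$\|T^{-1}\|\le H^2\tilde\Gamma$ and $\|T^{-1}\|_{\rm F}\le H^3\tilde\Gamma$.
\end{proof}

\subsection{Summary of the Algorithm}
\label{recipe}

The input is $E$, $V_{L/R}$, a routine for $V(x)$, the bounds $\rho$ and
$\Lambda$, and an accuracy $0<\epsilon<1$. Start with $\eta=1/H$.
\begin{enumerate}
\item Set $d$ by \eq{params}, and interpolate $V$ at $d+1$ Chebyshev points.
\item Starting from $[-1,1]$, bisect until every panel passes the test of
Sec.~\ref{local}.
\item Form $T$, and compute $\Gamma^\sharp$ from \eq{cert}.
\item If $H^2\eta\,(\Gamma^\sharp)^2>\epsilon$, replace $\eta$ by $\eta^2$
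and return to step 1.
\item Solve for the continuous function $\tilde y=y_c$ with
$\cB\tilde y=2iK^{1/2}a$, for each open channel. Obtain $\tilde S$ from
\eq{bvp}.
\end{enumerate}

\section{RESULTS}

\subsection{Accuracy and Cost}

\begin{theorem}
\label{main}
Let $V$ and $E$ be as in Sec.~\ref{problem}, with $\Gamma<\infty$, and put
\begin{equation}
L=n\log(n\Lambda)+\log(\Gamma/\epsilon).
\end{equation}
The algorithm of Sec.~\ref{recipe} terminates. Its output satisfies
$\|\tilde S-S\|\le\epsilon$, and $\sup|\tilde y-y|\le\epsilon$ for every
scattering state of unit incident flux. It uses $O(L)$ evaluations of $V$,
$O\bigl(n^7L^2\log(n\Lambda)\bigr)$ panels, and $O(n^{15}L^6)$ operations.
\end{theorem}

\begin{proof}
\emph{Accuracy.} Suppose the algorithm reaches step 5. Lemmas~\ref{backward}
and \ref{match} and \eq{pert} give
\begin{equation}
\Gamma[A+\sigma R]\le2\Gamma^\sharp\quad(0\le\sigma\le1),\qquad
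(\Gamma^\sharp)^2\int\|R\|\,dx\le\epsilon/H .
\label{stopped}
\end{equation}
The difference $\tilde y-y$ is continuous, has zero boundary data, and solves
the physical equation with source $R\tilde y$. Also
$\sup|\tilde y|\le2\Lambda^{1/2}\Gamma^\sharp$. Hence
$\sup|\tilde y-y|\le4\Lambda^{1/2}\epsilon/H$, and
$\|\tilde S-S\|\le4\sqrt2\,\Lambda\epsilon/H$. Both are at most $\epsilon$.

\emph{Termination.} Suppose $16H^{16}\Gamma^2\eta\le\epsilon$. Then
\eq{pert} gives $\tilde\Gamma\le2\Gamma$, so $\Gamma^\sharp\le4H^7\Gamma$ and
the algorithm reaches step 5. Each round doubles $\log(1/\eta)$. So the last
round has $d=O(L)$, and the cost bounds for the rounds sum geometrically.

\emph{Cost.} A round uses $d+1$ values of $V$ and tests fewer than $2N$
panels. The work on a panel is dominated by $2n$ least squares problems of
size $O(nd)$, which cost $O(n^4d^3)$ in all. Inverting the banded matrix $T$
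costs $O(n^3N^2)$. By Lemma~\ref{count},
$N=O(n^7L^2\log(n\Lambda))=O(n^6L^3)$, and the operation count follows.
\end{proof}

\subsection{The Deep Tunneling Regime}

Under a barrier, the transmission amplitude $t$ is typically exponentially
small in $\Lambda$. Resolving it through an absolute error bound would
require $L$ of order $\Lambda$. For one channel this is unnecessary.

\begin{theorem}
\label{relative}
Let $n=1$ and $E>V_{L/R}$, and let $y$ be the left-incident state. The output
in Theorem~\ref{main} satisfies $|\tilde y(x)-y(x)|\le\epsilon|y(x)|$ at every
$x\in[-1,1]$. In particular, $|\tilde t/t-1|\le\epsilon$.
\end{theorem}

\begin{proof}
Let $y_\sigma$ solve \eq{bvp} with $A+\sigma R$ in place of $A$, so that
$y_0=y$ and $y_1=\tilde y$. As a nontrivial solution, $y_\sigma$ vanishes
nowhere. Write $\Gamma_\sigma=\Gamma[A+\sigma R]$. Differentiating in
$\sigma$ gives $\partial_\sigma y_\sigma(x)=\int z_\xi(x)\,d\xi$. Here $z_\xi$
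solves the same differential equation, with zero boundary data and a single
jump $R(\xi)y_\sigma(\xi)$ at $\xi$. By \eq{cond},
\begin{equation}
\sup|z_\xi|\le\Gamma_\sigma\|R(\xi)\|\,|y_\sigma(\xi)| .
\label{green}
\end{equation}

Suppose first that $\xi<x$. The solutions that obey the homogeneous right
boundary condition form a one-dimensional space. So to the right of $\xi$,
$z_\xi$ is a constant multiple of $y_\sigma$. Evaluating \eq{green} just to
the right of $\xi$ bounds the multiple by $\Gamma_\sigma\|R(\xi)\|$.

Now suppose that $\xi>x$. Apply \eq{cond} to the function equal to $y_\sigma$
to the right of $x$ and to zero to the left. This gives
$|y_\sigma(\xi)|\le\Gamma_\sigma|y_\sigma(x)|$, which we insert in \eq{green}.

In both cases $|z_\xi(x)|\le\Gamma_\sigma^2\|R(\xi)\|\,|y_\sigma(x)|$. By
\eq{stopped}, $|\partial_\sigma y_\sigma(x)|\le(4\epsilon/H)|y_\sigma(x)|$.
Gronwall's inequality bounds the relative error by
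$e^{4\epsilon/H}-1\le\epsilon$. Finally, $y(1)$ and $\tilde y(1)$ are $t$ and
$\tilde t$ times the same vector.
\end{proof}

\subsection{Single Barriers and Ramps}
\label{single}

It remains to bound $\Gamma$. We begin with a reduction and an identity that
hold for any $n$.

Given $y$ in \eq{cond}, subtract from it the running integral of $y'-Ay$ and
the running sum of its jumps. The subtracted function is bounded by $\cN$.
What remains is continuous, with source and boundary data bounded by
$2\Lambda^2\cN$. So it suffices to bound $\mathcal Y=\sup|y|$ for continuous
$y=(u,v)$ satisfying
\begin{equation}
u'=v+f_1,\qquad v'=(V-E)u+f_2,\qquad\sup|f|\le1,\qquad|\cB y|\le1 .
\label{reduced}
\end{equation}
A bound $\mathcal Y\le\mathcal Y_0$ then gives
$\Gamma\le1+2\Lambda^2\mathcal Y_0$. We may assume $\mathcal Y\ge1$.

Write $K=K_o+iK_c$ with $K_o,K_c\ge0$. On the Sobolev space $H^1(-1,1)$, with
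norm $\|\cdot\|_{H^1}$, define the Hermitian form
\begin{equation}
\mathfrak h_E(w,u)=\int\bigl[w'^*u'+w^*(V-E)u\bigr]dx
+w_\partial^*K_cu_\partial .
\end{equation}
Integration by parts in \eq{reduced} gives
\begin{equation}
\mathfrak h_E(w,u)=i\,w_\partial^*K_ou_\partial
+\int\bigl(w'^*f_1-w^*f_2\bigr)dx-w_\partial^*\cB y .
\label{weak}
\end{equation}
The last two terms are at most $C\|w\|_{H^1}$. Setting $w=u$ and taking the
imaginary part gives the flux estimate
\begin{equation}
u_\partial^*K_ou_\partial\le C\|u\|_{H^1}.
\label{flux}
\end{equation}

\begin{theorem}
\label{barrier}
Let $n=1$. Suppose $V$ is nondecreasing on $[-1,x_*]$ and nonincreasing on
$[x_*,1]$, for some $x_*\in[-1,1]$. For every $E>V_{L/R}$ satisfying
\eq{action}, $\Gamma\le C\Lambda^8/k$, where $k=\min\{1,K_L,K_R\}$.
\end{theorem}

\begin{proof}
Put $Q_0=E-V$. The set where $Q_0<0$ is an interval, with endpoints
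$x_1\le x_2$; if it is empty, take $x_1=x_2=x_*$. By \eq{flux},
$|u(\pm1)|^2\le C\mathcal Y/k$. The boundary conditions then give
$|v(\pm1)|^2\le C\Lambda^2\mathcal Y/k$.

On $(-1,x_1)$ we have $Q_0\ge0$ and $Q_0'\le0$. There the quantity
$\mathcal F=|v|^2+(Q_0+1)|u|^2$ satisfies
\[
\mathcal F'=Q_0'|u|^2+2\re\bigl[\bar uv+\bar vf_2+(Q_0+1)\bar uf_1\bigr]
\le2\mathcal F+2\Lambda^2 .
\]
The mirror argument applies on $(x_2,1)$. So
$|y|^2\le C\Lambda^2\mathcal Y/k$ outside $(x_1,x_2)$.

Inside that interval,
$(\re\bar uv)'=|v|^2-Q_0|u|^2+\re(\bar f_1v+\bar uf_2)\ge|v|^2-\mathcal Y$.
Integration gives $\int_{x_1}^{x_2}|v|^2dx\le C\Lambda^2\mathcal Y/k$. The
first equation in \eq{reduced} now gives $\sup|u|^2\le C\Lambda^2\mathcal Y/k$,
and the second gives $\sup|v|^2\le C\Lambda^6\mathcal Y/k$. Hence
$\mathcal Y\le C\Lambda^6/k$.
\end{proof}

This covers the Eckart barriers and the uphill ramp of
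Ref.~\onlinecite{source}. It also covers the barrier ramp used there, which is
a concave quadratic in a hyperbolic tangent. For all such potentials, $t$ is
obtained to relative accuracy $\epsilon$ in
$O\bigl(\log^6[\Lambda/(k\epsilon)]\bigr)$ operations. The bound is uniform
from deep tunneling through the barrier top.

\subsection{Multiple Barriers and Coupled Channels}

Wells and closed channels can support very narrow resonances. The next result
shows that they affect few energies. It is an elementary coupled-channel
counterpart of the theorem of Ref.~\onlinecite{LSW}, with constants uniform in
$V$.

\begin{theorem}
\label{most}
Fix $V$, $\Lambda$ and $0<\delta<1$. Among the energies satisfying
\eq{action}, the bound $\Gamma\le Cn^2\Lambda^{11}/\delta^2$ holds outside at
most $2n\Lambda$ intervals of total length at most $\delta$.
\end{theorem}

\begin{proof}
Let $\nu_1(E)\le\nu_2(E)\le\cdots$ be the eigenvalues of $\mathfrak h_E$ in
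$L^2$, and put $\gamma=\delta/(4n\Lambda)$. The matrix $K_c$ is nonincreasing
in $E$. By the min--max principle, $\nu_j(E')\le\nu_j(E)-(E'-E)$ for $E'>E$.
So $\{E:|\nu_j(E)|<\gamma\}$ is an interval of length at most $2\gamma$.

The $\nu_j$ are bounded below, in order, by the numbers
$(\pi l/2)^2-\Lambda^2$, $l=0,1,\dots$, each repeated $n$ times. So at most
$2n\Lambda$ of these intervals are nonempty. Let $E$ lie outside all of them.

Expand $u$ in orthonormal eigenfunctions, with coefficients $u_j$. Let $w$
have coefficients $\operatorname{sgn}(\nu_j)u_j$, and put
$\mathcal X^2=\sum_j(\nu_j+2\Lambda^2)|u_j|^2$. Both $\|u\|_{H^1}$ and
$\|w\|_{H^1}$ are at most $\mathcal X$. By \eq{flux},
$|K_ou_\partial|^2\le C\Lambda\mathcal X$. Equation~(\ref{weak}) then gives
\[
\frac\gamma{3\Lambda^2}\mathcal X^2\le\sum_j|\nu_j||u_j|^2
=\mathfrak h_E(w,u)\le C\mathcal X\bigl(\sqrt{\Lambda\mathcal X}+1\bigr).
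\]
Thus $\mathcal X\le C\Lambda^5/\gamma^2$. By \eq{reduced},
$\|v\|_{H^1}\le C\Lambda^2(\mathcal X+1)$. So
$\mathcal Y\le C\Lambda^7/\gamma^2$ and $\Gamma\le C\Lambda^9/\gamma^2$.
\end{proof}

For every admissible potential, therefore, Theorems~\ref{main} and
\ref{relative} hold with
\begin{equation}
L=O\Bigl(n\log(n\Lambda)+\log\frac1{\epsilon\delta}\Bigr)
\end{equation}
outside a set of energies of measure at most $\delta$. Inside that set the
algorithm may run longer, but any answer it returns still meets the error
bound.

\subsection{A Lower Bound}

For $n=1$ and $\Gamma$ polynomial in $\Lambda$, Theorem~\ref{main} uses
$O(\log(\Lambda/\epsilon))$ values of the potential. A standard adversary
argument shows that this order is optimal. In particular, no method can have
a worst-case cost that is strictly independent of the action.

\begin{theorem}
Let $\epsilon\le1/16$. Suppose a deterministic algorithm samples $V$ at
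points of $[-1,1]$, and returns $t$ to within $\epsilon$ for all admissible
problems with $n=1$ and $\Gamma\le\Lambda$. On some such problem it uses more
than $\log[\Lambda/(4\epsilon)]/[2\log(4\rho)]$ samples.
\end{theorem}

\begin{proof}
Take $V_{L/R}=0$ and $E=k^2$, with $k=\Lambda/2$. Let $x_1,\dots,x_m$ be the
points sampled when $V=0$, and suppose $(4\rho)^{2m}\le\Lambda/(4\epsilon)$.
Set $V=\alpha\prod_i(x-x_i)^2$, with $\alpha$ chosen so that
$\int V\,dx=8k\epsilon$.

A monic polynomial of degree $m$ has $L^1$ norm at least $2^{1-m}$ on
$[-1,1]$ (the Korkin--Zolotarev theorem). By the Cauchy--Schwarz inequality,
$\alpha\le2\Lambda\epsilon4^m$. So
$|V|\le2\Lambda\epsilon(4\rho)^{2m}\le\Lambda^2/2$ on $\mathcal E_\rho$, and
\eq{action} holds.

To bound $\Gamma$, use the free waves $\psi_\pm=(\Psi'/k\pm i\Psi)/\sqrt2$.
Integrating $\psi_+$ from the left and $\psi_-$ from the right gives
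$\sup|\psi|\le\cN+8\epsilon\sup|\psi|$. Since $|y|\le k|\psi|$, both
potentials have $\Gamma\le2k=\Lambda$.

Let $t_0$ be the amplitude for $V=0$, so that $|t_0|=1$. The
Lippmann--Schwinger kernel $(2ik)^{-1}e^{ik|x-x'|}V(x')$ has norm $4\epsilon$
on bounded functions. The first Born term of $t/t_0$ is $-4i\epsilon$. Hence
$|t-t_0|\ge4\epsilon-(4\epsilon)^2/(1-4\epsilon)>2\epsilon$. The algorithm
sees the same samples for both potentials, so it fails on one of them.
\end{proof}

\section{CONCLUSION}

For analytic potentials, the universal scattering algorithm sought in
Ref.~\onlinecite{source} exists in a provable form. It has no grid, time step
or relaxation time to be converged by the user, and it certifies its own
error. Its cost is polynomial in the number of channels and in the logarithms
of the action, the inverse error and the condition number. The reason is
structural. A polynomial approximation to the potential has few turning points
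and crossings, and slowly varying counterpropagating waves exist on every
panel that is sufficiently short compared with its distance from them.

The scope of the result has limits. The potential must be analytic on the
interaction region and constant outside it, and errors from truncating the
region or the channel basis are not included. Relative accuracy is proved for
one-channel transmission; other $S$ matrix elements have absolute accuracy.
The operation count assumes exact arithmetic. The matching matrix has
condition number $e^{O(L)}$ by the proof of Lemma~\ref{match}, but a full
rounding error analysis is not given here. Finally, the constants and
exponents are large, having been chosen to keep the proofs short. No claim is
made that the algorithm, with these parameters, runs faster than existing
codes at moderate action. Sharper parameters and an implementation are the
natural next steps.

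\end{document}
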